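\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\RP}{{\mathbb{RP}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\begin{document}

\title{The Stable Nash Problem for Mod 2 Acyclic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nash asked whether every compact, connected manifold is the set of real
points of a smooth, projective, rational variety \cite{nash}. The answer
is negative for surfaces \cite{com}, for threefolds \cite{kol} and, by the
work of Viterbo and Eliashberg, in higher dimensions \cite{kha}.

These counterexamples use the topology of $X(\R)$ all the way up to the
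dimension of $X$. They say nothing about the low degree part of its
homotopy type when $\dim X$ is large. We study this part for the following
class of varieties.

\begin{defn}\cite{sal}
A variety $X$ over $\R$ is {\it retract rational} if the identity map of
some dense open subset of $X$ factors through an open subset of an affine
space.
\end{defn}

Rational and stably rational varieties are retract rational. The usual
obstructions to stable rationality, unramified cohomology and the
decomposition of the diagonal, are already obstructions to retract
rationality. If $X$ is smooth, projective and retract rational then
$X(\R)$ is connected.

\begin{prob}\label{main.prob}
Let $K$ be a connected CW complex with finite skeleta. Is there, for every
$r$, a smooth, projective, retract rational variety $X$ and an
$r$-connected map $X(\R)\to K$?
\end{prob}

Call a nonempty space {\it mod 2 acyclic} if its reduced homology with
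$\Z_2$ coefficients is zero. The aim of this paper is to solve
(\ref{main.prob}) for all such spaces. No prime is inverted and $K$ need
not be simply connected or nilpotent.

\begin{thm}\label{main.thm}
Let $K$ be a mod 2 acyclic CW complex with finite skeleta. For every $r$
there is a smooth, projective variety $X$, retract rational over $\R$,
such that
\begin{enumerate}
\item $X(\R)$ is a $\Z_2$-homology sphere of dimension $>r$, and
\item there is an $r$-connected map $X(\R)\to K$.
\end{enumerate}
\end{thm}

Conversely, if (1) and (2) can be satisfied for every $r$ then $K$ is mod
2 acyclic. Thus, among $\Z_2$-homology spheres of large dimension, retract
rationality puts no restriction on the homotopy type in low degrees. For
instance, $K$ can be the classifying space of any finite group of odd
order, or any 3-dimensional $\Z_2$-homology sphere with an open ball
removed.

The varieties are given by explicit equations, and (\ref{main.thm}) is
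deduced from a topological criterion for their retract rationality.

\begin{thm}\label{hyp.thm}
Let $f\in\R[x_1,\dots,x_n]$, $n\geq 2$, be a polynomial such that
$A:=(f\geq 0)\subset\R^n$ is compact and $0$ is a regular value of $f$ on
$\R^n$. Assume that $A$ is mod 2 acyclic. Then
$$
Q_m(f):=\bigl(y_1^2+\dots+y_m^2=f(x)\bigr)\subset\A^{n+m}
$$
is retract rational over $\R$ for every sufficiently large $m$ divisible
by $2^{n+1}$.
\end{thm}

There is no assumption on the degree of $f$ or on the complex geometry of
$(f=0)$. The closest earlier results concern quadric bundles of small
rank. A smooth, projective real conic bundle over the line is rational iff
its real locus is nonempty and connected \cite{com}. Decomposition of the
diagonal for threefolds $y_1^2+y_2^2+y_3^2=f(x_1)$ is studied in
\cite{ct-p}, and \cite{ct-p-s} gives geometrically rational varieties over
real closed fields which have connected real locus but are not stably
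rational. In (\ref{shell.prop}) we check that connectedness of $A$ would
not be enough in (\ref{hyp.thm}).

Two limitations should be pointed out. We do not prove that the varieties
in (\ref{main.thm}) are rational or stably rational, and we do not solve
(\ref{main.prob}) when $K$ has nonzero reduced mod 2 homology.

The proof of (\ref{hyp.thm}) has 3 steps.

In section 2 we show that $\sum y_i^2=h(t)$ is stably rational over a real
function field if $h$ changes sign only once and there are enough squares.
This is a variant of the method of \cite{bcss}. It reduces the problem to
finding a rational curve through the generic point of $\R^n$ which enters
$A$ once and leaves it once.

A continuous family of such curves, with a fixed exit point, would
contract $A$. An algebraic family, however, may have real points of
indeterminacy, and resolving these replaces discs by M\"obius bands. In
section 3 we prove that this operation solves every extension problem whose
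target is mod 2 acyclic.

The curves are constructed in section 4, and the proofs are completed in
section 5.

\section{Sums of squares over a line}

\begin{say}[Quadratic forms]\label{forms.say}{\ }

We use the following results; see \cite[Chaps.\ VII, X, XI]{lam}. The form
$y_1^2+\dots+y_m^2$ is denoted by $m\langle 1\rangle$.
\begin{enumerate}
\item (Pfister) In a field of transcendence degree $\leq e$ over $\R$, a
nonzero element which is positive in every ordering is a sum of $2^e$
squares. This includes the fields with no orderings.
\item (Pfister) If $p\neq 0$ is a sum of $2^e$ squares and $2^e\mid m$
then $m\langle 1\rangle$ and $p\cdot m\langle 1\rangle$ are isometric.
\item (Springer) If a form represents an element of the ground field over
an extension of odd degree, then it does so over the ground field.
\end{enumerate}
\end{say}

\begin{prop}\label{line.prop}
Set $k=\R(b_1,\dots,b_n)$. Let $c\in k^*$ and let $P\in k[t]$ be a monic,
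square free polynomial of degree $d$. Assume that $P(b,t)$ has exactly one
real root for every $b$ in a nonempty Zariski open subset of $\R^n$. If
$m\geq d$ and $2^{n+1}\mid m$ then
$$
Y:=\bigl(y_1^2+\dots+y_m^2=cP(t)\bigr)\subset \A^{m+1}_k
$$
is stably rational over $k$.
\end{prop}

Proof. The degree $d$ is odd. By the Tarski--Seidenberg principle, $P$ has
exactly one root in every real closure of $k$. Let $L:=k[t]/(P)$, let
$\theta\in L$ be the class of $t$ and write
$$
P(t)=(t-\theta)\,p(t)\quad\mbox{where}\quad p\in L[t].
$$
Let $L_i$ be one of the fields whose product is $L$. A real closure of
$L_i$ is also a real closure of $k$, and $\theta$ is the only root of $P$
in it. Thus the monic polynomial $p$ has no root there, and so $p$ is
positive in every ordering of $L_i(t)$. By (\ref{forms.say}.1--2),
$$
m\langle 1\rangle\cong p\cdot m\langle 1\rangle
\quad\mbox{over each } L_i(t).
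\eqno{(*)}
$$

View $L$ as a $d$-dimensional affine space over $k$ and set
$$
Z:=\bigl(z_1^2+\dots+z_m^2=c(t-\theta)\bigr)\subset \A^1\times L^m.
$$
Let $Y_{\eta}$ and $Z_{\eta}$ be the generic fibers over the $t$-line. The
first is a smooth affine quadric and the second is the Weil restriction of
a smooth affine quadric. Both are geometrically integral, and each becomes
rational over any field over which it has a point.

We claim that they have points over the same fields $E\supset k(t)$.
Indeed, by $(*)$, $Z_{\eta}(E)\neq\emptyset$ iff $cP(t)$ is a sum of $m$
squares in $L\otimes_kE$. This algebra has a factor of odd degree over
$E$, so by (\ref{forms.say}.3) the condition is equivalent to
$Y_{\eta}(E)\neq\emptyset$. Hence $Y_{\eta}\times Z_{\eta}$ is rational
over the function field of either factor. It remains to prove that the
function field of $Z_{\eta}$ is purely transcendental over $k$.

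Let $L_0\subset L$ be the span of $\theta,\dots,\theta^{d-1}$ and write
$z_i=u_i+v_i$ where $u_i$ is a scalar and $v_i\in L_0$. The coefficient of
$1$ in the equation of $Z$ determines $t$. The other $d-1$ coefficients
say that
$$
2\sum u_iv_i+\sum v_i^2+c\theta= 0\quad\mbox{in } L/k.
$$
These equations are linear in the $u_i$. Over the nonempty open set where
the $v_i$ span $L_0$, they define an affine space bundle $Z^0$ of rank
$m-d+1$. Thus $Z^0\subset Z$ is open, $k$-rational and has dimension
$d(m-1)+1$. Every geometric fiber of $Z\to\A^1$ is a product of $d$
quadrics of dimension $m-1$. Therefore $Z^0$ dominates $\A^1$ and its
generic fiber is a dense open subset of $Z_{\eta}$.\qed

\section{M\"obius bands and extension of maps}

The use of M\"obius bands to remove obstructions goes back to Pontryagin's
examples in dimension theory \cite{pon}. We need a version in every
dimension, with the bands inserted by algebraic blow ups.

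\begin{defn}\label{bu.defn}
Let $T$ be a compact, connected, nonsingular real algebraic set and
$g:T\to\R^2$ a regular map having $0$ as a regular value. Set
$$
T_g:=\{(x,\ell)\in T\times\RP^1 : g(x)\in\ell\}.
$$
This is again compact, connected and nonsingular, and $T_g\to T$ is
biregular outside the {\it center} $g^{-1}(0)$. The second projection is
denoted by $[g]:T_g\to\RP^1$.

Let $U\subset T$ be open in the Euclidean topology. A {\it modification
over $U$} is a finite composite $\pi:T'\to T$ of such blow ups, all of
whose centers lie over $U$. We identify $T\setminus U$ with its preimage.
\end{defn}

\begin{lem}\label{null.lem}
Let $W$ be a mod 2 acyclic CW complex. There is a CW complex
$W^{\infty}\supset W$ such that
\begin{enumerate}
\item $W^{\infty}$ is obtained from $W$ by repeatedly attaching copies of
$S^i\times\RP^2$ along $S^i\times\RP^1$ for $i\geq 1$, and
\item the inclusion $W\to W^{\infty}$ is homotopic to a constant.
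\end{enumerate}
\end{lem}

Proof. Set $W_0=W$. Given $W_j$, choose a cellular representative of every
homotopy class of maps $S^i\times\RP^1\to W_j$ for every $i\geq 1$, and
attach $S^i\times\RP^2$ along each of them to get $W_{j+1}$. Let
$W^{\infty}=\cup_jW_j$. Every map $S^i\times\RP^1\to W^{\infty}$ extends
to $S^i\times\RP^2$. In other words, every loop in the mapping space
$\operatorname{Map}(S^i,W^{\infty})$ extends to $\RP^2$, hence its square
is trivial.

The evaluation map $\operatorname{Map}(S^i,W^{\infty})\to W^{\infty}$ is a
fibration and the constant maps give a section. Thus, at a constant map,
$$
\pi_1\bigl(\operatorname{Map}(S^i,W^{\infty})\bigr)\cong
\pi_{i+1}(W^{\infty})\rtimes\pi_1(W^{\infty}).
$$
A group of exponent 2 is abelian. So all homotopy groups of $W^{\infty}$
are $\Z_2$-vector spaces and $\pi_1$ acts on them trivially. The
obstructions to contracting $W$ in $W^{\infty}$ lie in the groups
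$H^k(W,\pi_k(W^{\infty}))$ for $k\geq 1$, and these are zero.\qed

\begin{prop}\label{ext.prop}
Let $T$ be as in (\ref{bu.defn}) and let $C\subset E\subset T$ be closed
subsets such that $E\setminus C$ is open in $T$. Let $W$ be a mod 2
acyclic differentiable manifold and $\phi:C\to W$ a continuous map.

Then there is a modification $\pi:T'\to T$ over $E\setminus C$ such that
$\phi$ extends to a continuous map $\pi^{-1}(E)\to W$.
\end{prop}

Proof. Triangulate $W$. By (\ref{null.lem}), $\phi$ is homotopic to a
constant in a finite subcomplex of $W^{\infty}$. Thus it extends to
$E\to W^{\infty}$ by Borsuk's homotopy extension theorem. The image lies
in a complex obtained from $W$ by finitely many attachments. We remove
these one at a time, starting with the last. So assume that we have
$$
\psi:E\to W'\cup_{\alpha}(S^i\times\RP^2)
\quad\mbox{where}\quad \alpha:S^i\times\RP^1\to W'
\quad\mbox{and}\quad \psi(C)\subset W'.
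$$
It is enough to find one blow up over $E\setminus C$ and a map $\psi'$
from the preimage of $E$ to $W'$ which agrees with $\psi$ on $C$.

Think of $\RP^2$ as the closed unit disc with opposite boundary points
identified, the boundary being $\RP^1$. Set $V:=E\setminus\psi^{-1}(W')$.
This is an open subset of $T$ contained in $E\setminus C$. On $V$ write
$\psi=(\sigma,v)$ where $\sigma\in S^i$ and $|v|<1$.

Choose a continuous map $\lambda$ from the disc to $\R^2$ such that
$\lambda(v)=v$ for $|v|\leq 1/2$ and $\lambda(v)=(1,0)$ near the boundary.
Define $g_0:T\to\R^2$ to be $\lambda(v)$ on $V$ and $(1,0)$ elsewhere. By
the theorems of Weierstrass and Sard there is a regular map $g$, with $0$
a regular value, such that $|g-g_0|<1/4$. Its zeros lie in $V$. On the
preimage of $E$ in $T_g$ set
$$
\psi':=
\begin{cases}
\alpha(\sigma,[g]) & \mbox{if } |v|\leq 1/4,\\
\alpha\bigl(\sigma,[(2-4|v|)g+(4|v|-1)v]\bigr)
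   & \mbox{if } 1/4\leq |v|\leq 1/2,\\
\alpha(\sigma,[v]) & \mbox{if } 1/2\leq |v|<1,\\
\psi & \mbox{outside the preimage of } V.
\end{cases}
$$
In the second line $|g-v|<|v|$, so the vector in brackets is nonzero. The
formulas agree on the overlaps and along the boundary of $V$. Thus $\psi'$
is continuous, it takes values in $W'$, and it equals $\psi$ on $C$.\qed

\section{Rational curves which cross the boundary once}

In this section $f$ and $A$ are as in (\ref{hyp.thm}).

\begin{say}[Moving a boundary point to infinity]\label{inv.say}{\ }

After an affine coordinate change we may assume that
$f=x_n+(\mbox{terms of degree}\geq 2)$. Let $\iota(x):=x/|x|^2$ be the
inversion and set
$$
F(x):=|x|^2f(\iota(x))=x_n+\rho(x).
$$
Here $\rho$ is a sum of homogeneous functions of degree $\leq 0$, smooth
away from the origin. Thus $\rho$ stays bounded and $\nabla\rho\to 0$ as
$|x|\to\infty$. Since $A$ is compact, $F<0$ in a punctured neighborhood of
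the origin. We decompose $\R^n$ into
$$
W_+:=(F>0),\qquad H:=(F=0),\qquad W_-:=(F<0)\cup\{0\}.
$$
The inversion identifies these with the interior of $A$, with
$\partial A\setminus\{0\}$ and with $S^n\setminus A$. By Lefschetz duality
$\partial A$ is a $\Z_2$-homology sphere, and by Alexander duality
$S^n\setminus A$ is mod 2 acyclic. Hence all three of $W_+$, $H$, $W_-$
are mod 2 acyclic manifolds.
\end{say}

Write the points of $\R^n$ as $b=(w,s)$ where $w\in\R^{n-1}$ and $s\in\R$.

\begin{thm}\label{curve.thm}
There is a rational map $\Gamma:\A^n\times\A^1\dashrightarrow\A^n$ over
$\R$ such that
\begin{enumerate}
\item $\Gamma$ is defined at the generic point of the hyperplane $(t=s)$
and $\Gamma(b,s)=b$, and
\item for every $b$ in a nonempty Zariski open subset of $\R^n$, the curve
$t\mapsto\Gamma(b,t)$ is defined on all of $\R$ and meets $H$ exactly
once, passing from $W_-$ to $W_+$.
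\end{enumerate}
\end{thm}

For $|w|\gg 1$ the vertical lines $t\mapsto (w,t)$ have these properties.
We first correct the other vertical lines by a continuous map, and then we
approximate the correction by a regular one.

\begin{say}[A collar of $H$]\label{collar.say}{\ }

For $|w|\gg 1$ the hypersurface $H$ is the graph $s=\tau_0(w)$ of a
bounded smooth function. Extend $\tau_0$ to a bounded smooth function on
$\R^{n-1}$. Outside a compact set, $s-\tau_0(w)$ has the same sign as $F$.
Using a partition of unity we obtain a smooth function $\nu:\R^n\to\R$
such that
\begin{enumerate}
\item $\pm\nu>0$ on $W_{\pm}$ and $0$ is a regular value of $\nu$, and
\item $\nu=s-\tau_0(w)$ outside a compact set.
\end{enumerate}
Set $\tau(w,s):=s-\nu(w,s)$. This function is bounded and extends smoothly
to $\R^{n-1}\times\RP^1$. Up to a small error, it will be the time at
which the curve through $(w,s)$ crosses $H$.

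For small $0<\epsilon<1$ there is a vector field $\xi$ on
$(|\nu|<3\epsilon)$ such that $\xi(\nu)=1$, and $\xi=\partial/\partial s$
for $|w|\gg 1$. Its flow gives a diffeomorphism
$$
\kappa:H\times(-3\epsilon,3\epsilon)\to(|\nu|<3\epsilon)
\quad\mbox{with}\quad \nu(\kappa(p,u))=u.
$$
Fix $R$ so large that
\begin{enumerate}\setcounter{enumi}{2}
\item $|\tau|<R-2$ everywhere, and
\item if $|w|\geq R-2$ then $\tau=\tau_0(w)$, $|\nabla\rho|<1/4$ and
$\kappa\bigl((w,\tau_0(w)),u\bigr)=(w,\tau_0(w)+u)$.
\end{enumerate}
By (3), the half spaces $(\pm s\geq R-2)$ are contained in $W_{\pm}$.
\end{say}

\begin{say}[The crossing point]\label{cross.say}{\ }

Compactify $\R^{n-1}\times\R$ to $B:=S^{n-1}\times\RP^1$, using the
stereographic projection on the first factor. Set
$D:=(|w|\leq R)\times\RP^1$. On the closed set
$$
C:=D\cap\bigl((|\nu|\leq 2\epsilon)\cup(|w|\geq R-2)\bigr)
$$
we have a map to $H$. It is the projection of the collar on the first
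piece and $(w,s)\mapsto(w,\tau_0(w))$ on the second. The two agree on the
overlap by (\ref{collar.say}.4).

By (\ref{ext.prop}) there is a modification $B'\to B$ over $D\setminus C$
such that this map extends to
$$
p:D'\to H,
$$
where $D'$ is the preimage of $D$. After a small perturbation we may
assume that $p$ is smooth and that it is still given by the above formulas
where $|\nu|\leq\epsilon$ or $|w|\geq R-1$. We regard $w,s,\tau$ as
functions on $D'$.
\end{say}

\begin{say}[A continuous family of curves]\label{cont.say}{\ }

Set $T:=B'\times\RP^1$, with coordinate $t$ on the last factor, and let
$\Delta:=(t=s)\subset T$. This is a nonsingular hypersurface. Cut
$D'\times[-R,R]$ into the three closed sets
$$
E_-:=(t\leq\tau-\epsilon),\qquad E_0:=(|t-\tau|\leq\epsilon),\qquad
E_+:=(t\geq\tau+\epsilon).
$$
On $E_0$ define
$$
\Gamma_1(b,t):=\kappa\bigl(p(b),t-\tau(b)\bigr).
$$
Note that $\Gamma_1(b,t)=(w,t)$ if $|w|\geq R-1$. The same holds on
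$E_0\cap\Delta$, since there $t-\tau(b)=\nu(b)$ and $p(b)$ is the
projection of $b$ to $H$.

Let $C_{\pm}\subset E_{\pm}$ be the union of $E_{\pm}\cap E_0$ and of the
set
$$
E_{\pm}\cap\bigl(\Delta\cup(|w|\geq R-1)\cup(t=\pm R)\bigr).
$$
On the latter set define $\Gamma_1(b,t):=(w,t)$. We have just seen that
the two definitions are compatible. Moreover
$\Gamma_1(C_{\pm})\subset W_{\pm}$. Indeed, $\nu(\Gamma_1)=t-\tau$ on
$E_0$, on $\Delta$ and on $(|w|\geq R-1)$, while $(w,\pm R)\in W_{\pm}$.

Apply (\ref{ext.prop}) to $C_+\subset E_+$ with target $W_+$, and then to
$C_-\subset E_-$ with target $W_-$. We obtain a modification $T'\to T$
over $(E_+\setminus C_+)\cup(E_-\setminus C_-)$, and an extension of
$\Gamma_1$ which maps the preimage of $E_{\pm}$ into $W_{\pm}$.

The difference $\delta_1:=\Gamma_1-(w,t)$ is zero on the boundary of
$D'\times[-R,R]$. Extending it by zero gives a continuous map
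$\delta_1:T'\to\R^n$. It vanishes on $\Delta$, and it is smooth in a
neighborhood of the compact set
$$
\Omega:=\bigl(E_0\cap(|t-\tau|\leq\epsilon/2)\bigr)\cup(|w|\geq R).
$$
Here the second piece includes the points with $w=\infty$. The map
$T'\to T$ is an isomorphism near $\Delta\cup\Omega$.
\end{say}

\begin{say}[Proof of (\ref{curve.thm})]{\ }

First approximate $\delta_1$ uniformly by a smooth map which vanishes on
$\Delta$ and equals $\delta_1$ near $\Omega$. A smooth function on $T'$
vanishing on the nonsingular subvariety $\Delta$ can be written as
$\sum a_jq_j$, where the $q_j$ generate the ideal of $\Delta$ and the
$a_j$ are smooth. Approximate the $a_j$ by polynomials in the $C^1$
topology. This gives a regular map $\delta:T'\to\R^n$ which vanishes on
$\Delta$, is uniformly close to $\delta_1$ on $T'$, and is $C^1$-close to
$\delta_1$ on $\Omega$. Set
$$
\Gamma(b,t):=(w,t)+\delta(b,t).
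$$
Since $T'$ is birational to $\A^n\times\A^1$, this is a rational map, and
it satisfies (\ref{curve.thm}.1).

All centers have codimension 2. Thus their images in $B$ are contained in
a proper algebraic subset. Let $b=(w,s)\in\R^n$ be outside this subset.
Then $\Gamma(b,t)$ is defined for every $t\in\R$. We check
(\ref{curve.thm}.2) in 3 regions. In each of them the required accuracy of
the approximation is independent of $b$.

If $\pm t\geq R$ then $\delta_1=0$ and so $\Gamma(b,t)\in W_{\pm}$.

Assume that $|t|\leq R$ and $|w|\geq R$. Then $\delta$ and
$\partial\delta/\partial t$ are small. Let $e_n$ be the last basis vector.
By (\ref{collar.say}.4),
$$
\frac{\partial}{\partial t}F(\Gamma)=
(e_n+\nabla\rho)\cdot\Bigl(e_n+\frac{\partial\delta}{\partial t}\Bigr)>0,
$$
hence there is exactly one crossing.

Finally assume that $|t|\leq R$ and $|w|\leq R$. Where
$\pm(t-\tau)\geq\epsilon/2$, the map $\Gamma_1$ takes values in a fixed
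compact subset of $W_{\pm}$, so $\Gamma$ also takes values in $W_{\pm}$.
Where $|t-\tau|\leq\epsilon/2$ we have $\nu(\Gamma_1)=t-\tau$, so
$\partial\nu(\Gamma)/\partial t>0$. Again there is exactly one
crossing.\qed
\end{say}

\section{Retract rational models}

We need the following result of Banecki.

\begin{thm}\cite{ban}\label{ban.thm}
Let $Y$ be a smooth, retract rational variety over $\R$ and $y\in Y(\R)$.
Then there are rational maps $i:Y\dashrightarrow\A^N$ and
$j:\A^N\dashrightarrow Y$, defined at $y$ and at $i(y)$ respectively, such
that $j\circ i$ is the identity.
\end{thm}

\begin{say}[Proof of (\ref{hyp.thm})]{\ }

Let $\Gamma$ be as in (\ref{curve.thm}), and set $k=\R(b_1,\dots,b_n)$ and
$$
h(b,t):=f\bigl(\iota(\Gamma(b,t))\bigr)\in k(t).
$$
This function is nonzero since $h(b,s)=f(\iota(b))$. Write
$h=c\cdot P\cdot q^2$ where $c\in k^*$, $q\in k(t)$, and $P\in k[t]$ is
monic and square free. For general $b\in\R^n$ the real roots of $P(b,t)$
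are exactly the points of $\R$ where $h(b,t)$ changes sign. By
(\ref{curve.thm}.2) there is one such point.

Let $m\geq\deg P$ be divisible by $2^{n+1}$. Let
$U\subset\A^n\times\A^1$ be the open set where $\Gamma$ is defined,
$|\Gamma|^2\neq 0$ and $h\neq 0$. Then
$$
Y:=\bigl(y_1^2+\dots+y_m^2=h(b,t)\bigr)\subset U\times\A^m
$$
is smooth. By (\ref{line.prop}) its function field is stably rational over
$k$, hence also over $\R$. In particular, $Y$ is retract rational.

There is a morphism
$$
\Phi:Y\to Q_m(f),\qquad (b,t,y)\mapsto\bigl(\iota(\Gamma(b,t)),y\bigr).
$$
By (\ref{curve.thm}.1) it has a rational section
$$
\sigma:Q_m(f)\dashrightarrow Y,\qquad (x,y)\mapsto(b,s,y)
\quad\mbox{where}\quad b=(w,s)=\iota(x).
$$
The real points of $Q_m(f)$ are Zariski dense, so $\sigma$ is defined at
one of them, say at $z$. Apply (\ref{ban.thm}) at $\sigma(z)$. Then
$i\circ\sigma$ is defined at $z$, $\Phi\circ j$ is defined at its image,
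and $(\Phi\circ j)\circ(i\circ\sigma)$ is the identity. Thus $Q_m(f)$ is
retract rational.\qed
\end{say}

\begin{cor}\label{double.cor}
Let $A\subset\R^n$, $n\geq 2$, be a compact, mod 2 acyclic,
$n$-dimensional submanifold with boundary. For every sufficiently large
$m$ divisible by $2^{n+1}$ there is a smooth, projective, retract rational
variety $X$ such that $X(\R)$ is diffeomorphic to $\partial(A\times D^m)$.
\end{cor}

Proof. Choose a smooth function which is positive in the interior of $A$,
negative outside $A$, and has $0$ as a regular value. Approximate it by a
polynomial in the $C^1$ topology on a ball $(|x|\leq 2a)$, where
$A\subset(|x|<a)$, and subtract $(|x|/a)^{2N}$ for $N\gg 1$. We get a
polynomial $f$ as in (\ref{hyp.thm}) such that $(f\geq 0)$ is
diffeomorphic to $A$.

The real points of $Q_m(f)$ are smooth and they form the manifold
$\partial(A\times D^m)$, with the corners rounded. Let $X$ be a smooth,
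projective compactification of the smooth locus of $Q_m(f)$. Then
$Q_m(f)(\R)$ is compact and dense in $X(\R)$, hence equal to it.\qed

\begin{say}[Proof of (\ref{main.thm})]{\ }

We may assume that $r\geq 1$. The $r$-skeleton $K^{(r)}$ has reduced mod 2
homology only in degree $r$, and $H_r(K^{(r)},\Z_2)$ is spanned by the
boundaries of the $(r+1)$-cells. Choose $(r+1)$-cells whose boundaries
form a basis, and let $K'$ be their union with $K^{(r)}$. Then $K'$ is
finite and mod 2 acyclic, and $K'\to K$ is $r$-connected.

Up to homotopy equivalence, $K'$ is a subpolyhedron of some $\R^n$ with
$n\geq 2$. Let $A$ be a smooth regular neighborhood of it and apply
(\ref{double.cor}) with $m>r$. The manifold
$X(\R)=\partial(A\times D^m)$ bounds a mod 2 acyclic manifold, so it is a
$\Z_2$-homology sphere. Its dimension is $n+m-1>r$. Since $A\times D^m$ is
obtained from its boundary by attaching cells of dimension $\geq m$, the
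composite $X(\R)\to A\simeq K'\to K$ is $r$-connected.\qed
\end{say}

The last example shows that the homology of $A$ matters in
(\ref{hyp.thm}), even if $A$ is highly connected. The argument is of the
kind used in \cite{ct-p-s}.

\begin{prop}\label{shell.prop}
Let $f=(|x|^2-1)(2-|x|^2)$ on $\R^n$, so that $A\simeq S^{n-1}$. If
$m=2^e\geq n\geq 2$ then $Q_m(f)$ is not retract rational over $\R$.
\end{prop}

Proof. Let $E$ be the function field of $Q_m(f)$. Set $u=|x|^2$ and
consider the symbol
$$
\omega:=(-1)^{\cup e}\cup(u-1)\in H^{e+1}(E,\Z_2).
$$
Since $f$ is a sum of $2^e$ squares in $E$, we also have
$\omega=(-1)^{\cup e}\cup(2-u)$.

Let $v$ be a discrete valuation of $E$ which is trivial on $\R$. If
$v(u-1)$ or $v(2-u)$ is even then the residue of $\omega$ is zero.
Otherwise $v(u)$ is negative and odd. Since $u$ is a sum of $n$ squares,
$n\langle 1\rangle$ is isotropic over the residue field. Then so is
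$m\langle 1\rangle$, and the residue $(-1)^{\cup e}$ is again zero. Thus
$\omega$ is unramified.

If $Q_m(f)$ is retract rational then $\omega$ comes from $\R$
\cite{mer}. It vanishes at the real points with $y\neq 0$, so $\omega=0$.
By \cite{ovv}, the Pfister form
$m\langle 1\rangle\otimes\langle 1,1-u\rangle$ is then hyperbolic over
$E$. This form is anisotropic over $\R(x)$, being definite where $u<1$.
The field $E$ is the function field of a neighbor of the Pfister form
$m\langle 1\rangle\otimes\langle 1,-f\rangle$, which has the same
dimension. By the subform theorem \cite[Chap.\ X]{lam} the two Pfister
forms are isometric over $\R(x)$. This is impossible, since where $u>2$
the first is indefinite and the second is definite.\qed

\end{document}
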